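\documentclass[amsmath,amssymb,twocolumn]{revtex4-2}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\avg}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Optimal-Order Error Mitigation in Uniformly Decaying Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A computation stored in states of fixed excitation number detects every relaxation event, but unequal decay rates bias the runs that survive. Averaging over cyclic shifts of the qubits is known to reduce this bias to second order in the spread $\Delta$ of the rates. We reduce it to fourth order, still with two-body couplings, and without lengthening the evolution or inserting pulses. The method combines runs in different one-hot encodings with fixed signed weights. It uses no information about the rates, which may vary arbitrarily in time. With $W$-body couplings the bias becomes $\mathcal O(\Delta^{4\lfloor W/2\rfloor})$. We prove that this order is optimal for time-dependent rates, even if dynamical decoupling, pulse stretching, folding and nonlinear post-processing are allowed. The same argument shows that none of these techniques takes a dual-rail encoding beyond second order.
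\end{abstract}
\maketitle

Energy relaxation limits the length of computations on many present-day quantum processors. If the computation conserves the number of excitations, a final count reveals whether a decay has occurred, and the affected runs can be discarded~\cite{bonet,mcardle}. Dual-rail qubits are built around this idea~\cite{teoh,kubica,griffiths}. The accepted runs are nevertheless distorted, because the absence of a decay favors configurations in which the excitations occupy long-lived qubits. The distortion is hard to calibrate away, since lifetimes differ between qubits and change over time~\cite{carroll}.

Suri, Saied and Venturelli~\cite{suri} placed this problem in the framework of uniformly decaying subspaces (UDS). They showed that an average over cyclic shifts of the encoding leaves a bias of second order in the spread of the rates. Other methods go further when more is assumed. Probabilistic error cancellation~\cite{temme} and continuous-time cancellation with ancillas~\cite{bressanini} are exact given the noise model, and spacetime noise inversion replaces that model by an error sampler~\cite{xie}. Extrapolation~\cite{temme,li} and pulse inversion~\cite{henao} use longer runs and rely on the noise scaling with them, which can fail for time-correlated noise~\cite{schultz,wang}. Echoes and dynamical decoupling suppress the slowly varying part of the distortion~\cite{teoh,mai,viola,kim}. Error-transparent Hamiltonians protect a code during the evolution, at the cost of many-body or highly nonlinear couplings. Lower bounds on that cost are known for particular families of codes~\cite{vy,wetherbee}, as are limits on suppression by two-body commuting penalties~\cite{marvian}. To our knowledge, no two-body method removes the second-order bias for unknown rates of arbitrary time dependence, and the best attainable order has not been determined.

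In this article, we show that with $W$-body couplings the optimal order of the bias is exactly $4\lfloor W/2\rfloor$. In particular, two-body couplings give fourth order and no more. Like that of Ref.~\cite{suri}, our protocol is passive: an encoding is chosen before each run and kept until the measurement. The main ingredient is a counting identity among encodings in the three Pauli bases and the Bell basis. The matching lower bound applies to a much larger class of protocols, including active ones.

\textit{Preliminaries-}
We consider $N$ qubits with number operators $\hat n_a=\sigma_a^+\sigma_a^-$, evolving as
\begin{equation}
\dot\rho=-i[H(t),\rho]+\sum_a\gamma_a(t)\,\mathcal D[\sigma_a^-]\rho ,
\end{equation}
where $\mathcal D[A]\rho=A\rho A^\dagger-\{A^\dagger A,\rho\}/2$. All functions of time are bounded and piecewise continuous. The rates have spread $\Delta$ if, for some reference $\gamma_0(t)$,
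\begin{equation}\label{eq:spread}
|\gamma_a(t)-\gamma_0(t)|\le\Delta\quad\text{for all }a,t .
\end{equation}
Let $H$ conserve $\sum_a\hat n_a$, and let the initial state lie in the subspace $\mathcal S_m$ with $m$ excitations. A decay leaves $\mathcal S_m$ for good. The part of the state still in $\mathcal S_m$ at time $T$ is therefore $K\rho K^\dagger$, with
\begin{equation}\label{eq:K}
K=\mathcal T\exp\Big[-\int_0^T\!\Big(iH+\tfrac12\sum_a\gamma_a\hat n_a\Big)dt\Big].
\end{equation}
For equal rates $K$ is a scalar times the noise-free propagator, and $\mathcal S_m$ is a UDS. As in Ref.~\cite{suri}, preparation and readout are taken to be ideal. An operator is called $W$-body if it is a sum of terms acting on at most $W$ qubits each.

The target is a system of $n$ logical qubits on a graph of maximum degree $D$, with Hamiltonian
\begin{equation}\label{eq:h}
h(t)=\sum_\alpha u_\alpha(t)P_\alpha .
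\end{equation}
The $P_\alpha$ are the operators $X_i,Y_i,Z_i$ and, for each edge, $Z_iZ_j$. This family contains the transverse field Ising model and is universal already on a chain. We wish to estimate the noise-free expectation value $\langle O\rangle_C$ at time $T$, for a logical input $\rho$ and observable $O$. For dual-rail qubits with constant rates, Ref.~\cite{suri} achieves a bias $\mathcal O(n^2\Delta^2T^2\|O\|)$.

\textit{Cancellation with two-body couplings-}
Take a group of logical qubits and a basis for it, and assign one physical qubit to each basis state, with exactly one of them excited. We call this one-hot register a \emph{block}. A dual-rail qubit is the smallest example. Any operator $A$ on the group is realized by the two-body coupling $\sum_{xy}A_{xy}\sigma_x^+\sigma_y^-$. We use joint eigenbases of commuting Pauli operators, called the \emph{generators} of the block. A logical Pauli operator then moves the excitation exactly when it anticommutes with some generator.

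Define the \emph{star} of a vertex $v$ as $v$ together with its neighbors $j$. We store a star in one of five ways, with the following generators:
\begin{center}
\begin{tabular}{clr}
Type & Generators & Weight\\ \hline
X & $X_v$ and all $Z_j$ & $1$\\
Y & $Y_v$ and all $Z_j$ & $1$\\
Z & $Z_v$ and all $Z_j$ & $1$\\
B & $X_vX_{v'},\ Z_vZ_{v'}$ and all $Z_j$ & $-2$\\
S & two blocks: $Z_v$ alone, and all $Z_j$ & $-1$
\end{tabular}
\end{center}
Type B uses the Bell basis of $v$ and a maximally mixed gauge qubit $v'$. In every type, the neighbors are stored in the $Z$ basis. Their couplings to the rest of the graph are thus density--density terms, and the Hamiltonian remains two-body.

Let $d_\mu(P)$ count the excitations that a logical Pauli operator $P$ moves in a star of type $\mu$. Let $f_v(P)$ be the same count for $v$ stored as a dual-rail qubit. Then, for every $P$,
\begin{equation}\label{eq:star}
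d_{\rm X}+d_{\rm Y}+d_{\rm Z}-2d_{\rm B}-d_{\rm S}=-f_v .
\end{equation}
After a random permutation of the physical qubits, the second-order error depends on the encoding only through these counts, and it does so linearly. The combination in Eq.~\eqref{eq:star} therefore supplies the negative of the error that $v$ suffers in the dual-rail encoding. Odd orders are removed by exchanging excited and unexcited qubits at random.

To apply this to the whole graph, partition the vertices into $M$ \emph{cells} of at most $s$ vertices. Give cell $p$ a \emph{pool} of $2k_p$ physical qubits, where
\begin{equation}
k_p=|p|+\kappa,\qquad \kappa=2^{D+2}-2,
\end{equation}
and put $k=\sum_pk_p=n+\kappa M$. Color the vertices so that two of them differ in color if they share a cell or are within distance two. A greedy coloring uses $\chi\le s+D^2$ colors.

We use $1+5\chi$ \emph{layouts} $\lambda$, with weights $w_\lambda$. Layout $0$ stores every logical qubit in dual rail and has weight $1$. Layout $(C,\mu)$ stores the stars of all vertices of color $C$ in type $\mu$, stores the other qubits in dual rail, and has the weight listed for $\mu$. Spare qubits are set so that every pool is half filled. Before each run we \emph{twirl} each pool independently: its qubits are permuted uniformly at random, and the roles of $\ket0$ and $\ket1$ are exchanged with probability $1/2$. The twirl is a choice of encoding and involves no operation during the run.

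\textit{Higher orders-}
Now take $\ell$ copies of the pools, called \emph{layers}, so that $N=2\ell k$. A layer either holds a layout or is \emph{idle}, meaning that it rests in a half-filled configuration and is twirled in the same way. The first active layer carries the logical state. Each term $P_\alpha$ also moves the excitations of the other active layers, as their layouts prescribe, which makes the Hamiltonian $2\ell$-body. A choice $\vec\lambda$ with $|\vec\lambda|\ge1$ active layers has weight
\begin{equation}\label{eq:weights}
w_{\vec\lambda}=(-1)^{|\vec\lambda|+1}\prod_{j\ \rm active}w_{\lambda_j}.
\end{equation}
The case $\ell=1$ is the two-body protocol above.

Let $\avg O$ be the sum, with these weights, of the twirl-averaged expectation values, where a run that has lost an excitation scores zero. Our first result, proved in Appendices~\ref{app:enc} and~\ref{app:cancel}, is that for all $\rho$, $O$, $u_\alpha$ and all rates obeying Eq.~\eqref{eq:spread},
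\begin{equation}\label{eq:main}
\left|\frac{\avg O}{\avg I}-\langle O\rangle_C\right|\le\frac{2\epsilon}{1-\epsilon}\|O\|
\end{equation}
whenever $\epsilon<1$. Here
\begin{subequations}\label{eq:eps}
\begin{align}
\epsilon&=\big[(6\chi+2)(e^{\beta/2}-1-\beta/2)\big]^\ell,\\
\beta&=(s+\kappa)\,k\,\Delta^2T^2 .
\end{align}
\end{subequations}
For fixed $D$, $s$ and $\ell$ the bias is $\mathcal O((n\Delta^2T^2)^{2\ell}\|O\|)$. With two-body couplings this is $\mathcal O(n^2\Delta^4T^4\|O\|)$. The bound does not involve the strength of $h$, the mean rate, or the speed at which the rates vary, and the estimator does not need the mean rate. The bound also holds if the rates change randomly from shot to shot, independently of the chosen encoding.

For $\epsilon\le1/2$, a statistical error $\eta\|O\|$ is reached with
\begin{equation}\label{eq:shots}
\mathcal O\big((6\chi+2)^{2\ell}\,e^{\Theta+\ell\beta/2}\,\eta^{-2}\big)
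\end{equation}
shots, where $\Theta=\ell k\int_0^T\bar\gamma\,dt$ and $\bar\gamma$ is the mean rate of the $N$ qubits. Cells can be chosen so that $k=n+\kappa\lceil n/s\rceil$. For $\ell=1$ and $n\ge s\gg\kappa$, the exponent $\Theta$ is then close to that of post-selected dual-rail qubits.

The constant $\kappa$ is exponential in the degree. For dense graphs, one more body per term removes this dependence: Eqs.~\eqref{eq:main}--\eqref{eq:shots} hold on every graph with $\kappa=2$, $\chi\le n$ and $(2\ell+1)$-body couplings (Appendix~\ref{app:dense}).

\textit{Optimality-}
Consider any protocol made of finitely many experiments $\nu$. Experiment $\nu$ starts with a definite number of excitations, runs for a time $T_\nu$ under
\begin{equation}\label{eq:general}
H_\nu(t)=C_\nu(t)+\sum_\alpha u_\alpha(\tau_\nu(t))\,A_{\nu,\alpha}(t),
\end{equation}
and ends with an arbitrary measurement. The $A_{\nu,\alpha}$ are $W$-body, while the control $C_\nu$ may have any locality and may include finitely many instantaneous unitaries. All of these conserve the excitation number. The clock $\tau_\nu:[0,T_\nu]\to[0,T]$ is piecewise affine and need not be monotone.

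The estimate is a function $\Phi(\mathbf p)$ of the probabilities $\mathbf p$ of the outcomes in which no excitation was lost. We assume that $\Phi$ is smooth near the value $\mathbf p_*$ obtained for $u=0$ and a uniform constant rate $\bar\gamma>0$. The protocol may depend on $\rho$, $O$ and $\bar\gamma$. It depends on $u$ only through Eq.~\eqref{eq:general}, and not at all on the deviations of the rates. This class contains our protocol and that of Ref.~\cite{suri}. It also allows calibration runs, energy penalties, decoupling, stretching, pulse inversion and error-transparent encodings.

Our second result, proved in Appendix~\ref{app:lower}, is as follows. Suppose that two terms $P,Q$ of Eq.~\eqref{eq:h} satisfy $\tr(O[[P,Q],\rho])\ne0$. Then for every such protocol there are piecewise constant $u_\alpha(t)$ and $\delta_a(t)$, with $\sum_a\delta_a=0$, such that the rates $\gamma_a=\bar\gamma+z\delta_a(t)$ give
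\begin{equation}\label{eq:lower}
\limsup_{z\to0^+}\frac{|\Phi(\mathbf p)-\langle O\rangle_C|}{z^{4\lfloor W/2\rfloor}}>0 .
\end{equation}
The hypothesis holds, for example, for $P=X_1$, $Q=O=Z_1$ and the first qubit in $\ket+$. The order in Eq.~\eqref{eq:main} is thus optimal for every $W\ge2$.

If the operators implementing $P$ and $Q$ act at each instant on one common pair of qubits, the exponent in Eq.~\eqref{eq:lower} can be replaced by $2$. Within this class, dual-rail protocols can shrink the second-order coefficient but cannot make it vanish. Some change of encoding is necessary.

\textit{Examples-}
For one logical qubit, types Z and S coincide and cancel. The protocol uses six physical qubits with three excitations. It adds the dual-rail results in the $X$, $Y$ and $Z$ bases and subtracts twice the result in the Bell basis. Order the Bell states as $\Phi^+,\Psi^+,\Psi^-,\Phi^-$ and write $t_{ab}=\sigma_a^+\sigma_b^-+\text{h.c.}$ The Bell block is then a square of hopping terms,
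\begin{equation}
X\mapsto t_{12}-t_{34},\qquad Z\mapsto t_{14}+t_{23}.
\end{equation}
Each of $X,Y,Z$ moves the excitation in two of the three dual-rail encodings and in the Bell encoding, so its weighted count is $2-2=0$.

For the transverse field Ising chain, take the cells to be consecutive intervals of length $s\ge3$ and color the vertices by position modulo $s$. Then $\chi\le s$, $\kappa=14$, and no block has more than $16$ qubits. For $\ell=1$, every coupling is a hopping or density term within one pool, or a density--density term between adjacent pools. The Hamiltonian of each run is static if $h$ is.

\textit{Discussion-}
We have shown that the body count of the Hamiltonian fixes the order to which fluctuating relaxation rates can be cancelled in a UDS, and that passive encodings attain this order. The price is a larger number of qubits, programmable couplings within each pool, and more elaborate preparation and readout. The constants in Eq.~\eqref{eq:eps} are large, so the guaranteed advantage sets in only at small $\Delta T$. All results here are analytical.

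The lower bound uses time-dependent rates in an essential way. For strictly constant rates, extrapolation with stretched runs reaches any order~\cite{temme}, and we have not determined the best order for passive protocols. Also open are two-body protocols of polynomial size for dense graphs, the removal of the factor $\ell$ in $\Theta$, and extensions to qudits and correlated decay.

Several of our tools are standard. Equation~\eqref{eq:weights} is an inclusion--exclusion formula, related in spirit to the reduction of individual error sources in Ref.~\cite{otten}. Appendix~\ref{app:cancel} uses an influence functional~\cite{feynman}. Appendix~\ref{app:lower} combines an imaginary gauge transformation~\cite{hatano} with a degree argument of the kind familiar from query complexity~\cite{beals}.

\onecolumngrid
\appendix

\section{Encodings}\label{app:enc}

\subsection{Layouts}

Vertices of one color have disjoint stars, so each layout is well defined. A dual-rail block is placed in the pool of its vertex. The blocks of the star of $v$ are placed in the pool of $v$, and a block without generators is omitted. A pool holds at most one star, and a star block has at most $2^{D+2}$ qubits. The blocks in pool $p$ therefore contain at most $|p|+1\le k_p$ excited qubits and at most $(|p|-1)+(2^{D+2}-1)=k_p$ unexcited ones. The spare qubits can then be fixed so that exactly $k_p$ qubits are excited.

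Let $g_1,\dots,g_m$ be all the generators of a layout, where $m$ is the number of logical and gauge qubits. For $x\in\mathbb F_2^m$, let $\ket x$ be the product of block basis states on which $g_r=(-1)^{x_r}$. We call $x$ a \emph{label}. For a logical Pauli operator $P$, let $\sigma(P)\in\mathbb F_2^m$ mark the generators that anticommute with $P$. Then
\begin{equation}
P\ket x\propto\ket{x+\sigma(P)},\qquad \sigma(PP')=\sigma(P)+\sigma(P').
\end{equation}
Let $\xi_p(x)\in\{\pm\frac12\}^{2k_p}$ list the values of $\hat n_a-\frac12$ on pool $p$ in the configuration that stores $x$. Its entries sum to zero. Let $d_{\lambda,p}(P)$ be the number of blocks in pool $p$ on which $\sigma(P)$ is nonzero. Moving one excitation changes two entries of $\xi_p$, so
\begin{equation}\label{eq:overlap}
\xi_p(\sigma(P))\cdot\xi_p(\sigma(P'))=\frac{k_p}{2}-d_{\lambda,p}(PP').
\end{equation}
An idle layer is described in the same way, with $m=0$, $\sigma=0$ and $d=0$.

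\subsection{The counting identity}

We first prove Eq.~\eqref{eq:star}. By definition $f_v(P)=1$ if $P$ acts on $v$ as $X$ or $Y$, and $f_v(P)=0$ otherwise. Let $e=1$ if $f_j(P)=1$ for some neighbor $j$ of $v$, and $e=0$ otherwise. Then $d_{\rm S}=f_v+e$. There are three cases for the other types.
\begin{itemize}
\item If $e=1$, then $d_{\rm X}=d_{\rm Y}=d_{\rm Z}=d_{\rm B}=1$.
\item If $e=0$ and $P$ is trivial on $v$, all four counts vanish.
\item If $e=0$ and $P$ is nontrivial on $v$, exactly two of $d_{\rm X},d_{\rm Y},d_{\rm Z}$ equal $1$, and $d_{\rm B}=1$.
\end{itemize}
In each case $d_{\rm X}+d_{\rm Y}+d_{\rm Z}-2d_{\rm B}=e$, which gives Eq.~\eqref{eq:star}.

The five layouts of a given color have the same dual-rail blocks outside their stars, and their weights sum to zero. Their combined contribution to $\sum_\lambda w_\lambda d_{\lambda,p}$ is therefore $-f_v$ if cell $p$ contains a vertex $v$ of that color, and zero otherwise. Layout $0$ contributes $\sum_{v\in p}f_v$. Hence, for every pool $p$ and every logical Pauli operator $P$,
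\begin{equation}\label{eq:count}
\sum_\lambda w_\lambda\,d_{\lambda,p}(P)=0,\qquad \sum_\lambda w_\lambda=1,\qquad \sum_\lambda|w_\lambda|=6\chi+1 .
\end{equation}

\subsection{Encoded states and Hamiltonians}

Fix $\vec\lambda$, and let $j_*$ be its first active layer. The code space is the tensor product of the label spaces of the layers. Write its dimension as $2^ng$. With the translations $V(y)\ket x=\ket{x+y}$, define
\begin{equation}
\iota(P)=P^{(j_*)}\otimes\bigotimes_{j\ne j_*}V\big(\sigma_j(P)\big),
\end{equation}
where $P^{(j_*)}$ acts as $P$ on the logical qubits of layer $j_*$ and trivially on its gauge qubits. Since each $\sigma_j$ is additive, $\iota$ respects products and adjoints, and it extends linearly to a unital $*$-homomorphism of the logical operator algebra. In particular $\tr\iota(A)=g\tr A$. We prepare the state $\iota(\rho)/g$, evolve with $\iota(h)$ and measure $\iota(O)$.

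Each layer's factor in $\iota(P_\alpha)$ has a Hermitian, two-body, number-conserving realization that preserves the code space. If $P_\alpha$ is supported in one block, the factor acts on that block alone and has the form $\sum_{xy}A_{xy}\sigma_x^+\sigma_y^-$. Otherwise $P_\alpha=Z_iZ_j$ with $i$ and $j$ in different blocks. Then $Z_i$ and $Z_j$ are both generators, because a qubit stored in any other basis shares its block with all its neighbors. The factor is a product of two sums of number operators in layer $j_*$, and is the identity in the other layers. The product over layers is $2\ell$-body. The twirl preserves all these properties, since it only relabels the qubits of a pool and interchanges $\sigma^+$ and $\sigma^-$ on it.

\subsection{Variant for arbitrary graphs}\label{app:dense}

Replace the star of $v$ by $\{v\}$, and require different colors only for vertices that are adjacent or share a cell. Blocks now have at most four qubits, so $\kappa=2$ suffices. The proof of Eq.~\eqref{eq:count} applies with $e=0$. In each layout, at least one endpoint of every edge is a dual-rail qubit in the $Z$ basis. An edge term is therefore at most three-body in layer $j_*$, being a hopping term times a density. In any other layer it translates at most one block and is two-body. The Hamiltonian is $(2\ell+1)$-body, and Appendix~\ref{app:cancel} applies unchanged.

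\section{Perturbative Cancellation}\label{app:cancel}

\subsection{Twirled evolution}

In this appendix $p$ runs over the pools of all layers. Let $\bar\gamma_p(t)$ be the mean rate in pool $p$, and let $\delta_p(t)$ be the vector of deviations from it, whose entries sum to zero. Denote the twirl by a permutation $\pi_p$ and a sign $\zeta_p=\pm1$. On the code space the Hamiltonian is $\iota(h)$ for every twirl, and $\sum_a\gamma_a\hat n_a$ is diagonal with entries
\begin{equation}
\sum_pk_p\bar\gamma_p(t)+\sum_p\zeta_p\,\delta_p(t)\cdot\pi_p\xi_p(x).
\end{equation}
The first sum multiplies every expectation value by $e^{-\Theta}$, whatever $\vec\lambda$ is. We remove it and multiply $\delta_p$ by $z_j$ for the pools in layer $j$. Call the resulting decay function $\Gamma(x,t)$ and the resulting propagator $\tilde K$, and define
\begin{equation}
F_{\vec\lambda}(z)=\frac1g\,\E\tr\big[\iota(O)\tilde K\iota(\rho)\tilde K^\dagger\big],
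\qquad\text{so that}\qquad
\avg O=e^{-\Theta}\sum_{|\vec\lambda|\ge1}w_{\vec\lambda}F_{\vec\lambda}(1,\dots,1).
\end{equation}
Here $\E$ is the average over twirls. An idle layer $j$ contributes the factor
\begin{equation}
c_j(z_j)=\E\exp\Big(-z_j\sum_{p\in j}\zeta_p\int_0^T\delta_p\cdot\pi_p\xi_p\,dt\Big).
\end{equation}
The exponent has mean zero, so $c_j(1)\ge1$ by Jensen's inequality. For bookkeeping we define $F_{\rm idle}=\langle O\rangle_C\prod_jc_j$, which is the signal of a noise-free logical system placed beside $\ell$ idle layers.

We next bound the Taylor coefficients of these functions. Put $b_p=\frac12\int_0^T\|\delta_p\|_1dt$. The mean minimizes the squared deviation, so Eq.~\eqref{eq:spread} and the Cauchy--Schwarz inequality give $\|\delta_p\|_1\le2k_p\Delta$. Hence $\sum_{p\in j}b_p^2\le\beta$ for each layer.

Temporarily give each pool its own variable $z_p$, and expand the evolution of the density operator in the decay term. An insertion from pool $p$ has the form $-\frac12\{G,\cdot\}$ with $\|G\|\le\frac12\|\delta_p(t)\|_1$. The evolution between insertions preserves the trace norm. The coefficients are therefore bounded in modulus by those of $\|O\|\exp(\sum_pb_pz_p)$. Averaging over $\zeta_p$ removes odd powers of $z_p$, which leaves the majorant $\|O\|\prod_p\cosh(b_pz_p)$. The coefficients of $\cosh y$ are bounded by those of $e^{y^2/2}$. Writing $\preceq$ for coefficientwise domination in modulus, we obtain
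\begin{equation}\label{eq:major}
F_{\vec\lambda}(z)\preceq\|O\|\prod_{j=1}^\ell e^{\beta z_j^2/2},
\end{equation}
and the same bound holds for $F_{\rm idle}$.

\subsection{Factorization over layers}

We now expand in the Hamiltonian instead. Write $\rho=\sum_Q\rho_QQ$ in Pauli operators. A term in the Dyson series of $\tilde K$ is specified by a time-ordered list of operators $P_\alpha$. Let $R(t)$ be the ordered product of those applied up to time $t$. Apart from factors $-iu_\alpha$, the term equals $\iota(R(T))D_R$, where $D_R$ is diagonal with entries
\begin{equation}
D_R(x)=\exp\Big[-\frac12\int_0^T\Gamma\big(x+\sigma(R(t)),t\big)\,dt\Big].
\end{equation}
Let $R'(t)$ describe a term of the second propagator, and call $\omega=(Q,R,R')$ a path. Up to a scalar that depends only on $\rho_Q$ and the $u_\alpha$, its contribution to $F_{\vec\lambda}$ is
\begin{equation}\label{eq:path}
\frac1g\sum_x\bra x\iota\big(R'(T)^\dagger O\,R(T)\,Q\big)\ket x\;\E\big[D_R(x+\sigma(Q))\,D_{R'}(x)\big].
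\end{equation}
Translating all labels by a fixed $x$ amounts to permuting the physical qubits within each block. This permutation is absorbed by the uniform $\pi_p$, so the average in Eq.~\eqref{eq:path} does not depend on $x$. The remaining sum over $x$, divided by $g$, is the logical trace $\tr[R'(T)^\dagger OR(T)Q]$, which does not depend on $\vec\lambda$. The layers are twirled independently, and therefore
\begin{equation}\label{eq:factor}
F_{\vec\lambda}(z)=\sum_\omega a(\omega)\prod_{j=1}^\ell I_j(\omega,\lambda_j,z_j),\qquad\sum_\omega a(\omega)=\langle O\rangle_C ,
\end{equation}
where $a(\omega)$ is the noise-free amplitude of the path and $\sum_\omega$ includes the time integrals. The influence of layer $j$ is $I_j=\E e^{-z_jY_j}$, with
\begin{equation}
Y_j=\frac12\sum_{p\in j}\zeta_p\int_0^T\delta_p(t)\cdot\pi_p\Big[\xi_p\big(\sigma_j(R(t)Q)\big)+\xi_p\big(\sigma_j(R'(t))\big)\Big]dt .
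\end{equation}
This expression is the same whether or not $j=j_*$. For an idle layer $I_j=c_j$, so Eq.~\eqref{eq:factor} also holds for $F_{\rm idle}$. Since the $u_\alpha$ and the rates are bounded, the series converges absolutely, and uniformly for bounded complex $z$. Taylor coefficients may thus be taken term by term.

\subsection{Cancellation through third order in each layer}

Because of the signs $\zeta_p$, each $I_j$ is even in $z_j$:
\begin{equation}
I_j=1+\tfrac12z_j^2\,\E Y_j^2+\mathcal O(z_j^4).
\end{equation}
The signs also remove cross terms between pools from $\E Y_j^2$. For zero-sum vectors $\xi,\xi'$ of length $L$ and a uniform permutation $\pi$, the average $\E(\pi\xi)_a(\pi\xi')_b$ equals $\xi\cdot\xi'/L$ if $a=b$, and $-\xi\cdot\xi'/[L(L-1)]$ otherwise. Together with Eq.~\eqref{eq:overlap}, this gives
\begin{equation}
\E\big[\delta_p(t)\cdot\pi_p\xi_p(\sigma(P))\big]\big[\delta_p(t')\cdot\pi_p\xi_p(\sigma(P'))\big]
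=\frac{\delta_p(t)\cdot\delta_p(t')}{2k_p-1}\Big(\frac{k_p}2-d_{\lambda,p}(PP')\Big).
\end{equation}
It follows that $\E Y_j^2$ equals its idle value plus a linear functional of the counts $d_{\lambda,p}$, with coefficients that do not depend on $\lambda$. By Eq.~\eqref{eq:count}, for every path,
\begin{equation}\label{eq:layer}
c_j(z_j)-\sum_\lambda w_\lambda I_j(\omega,\lambda,z_j)=\mathcal O(z_j^4).
\end{equation}
No property of the time dependence of $\delta_p$ has been used.

\subsection{Error bound}

Expanding the product below and using Eqs.~\eqref{eq:weights} and~\eqref{eq:factor}, we find
\begin{equation}
\mathcal R_O(z)\equiv\sum_\omega a(\omega)\prod_{j=1}^\ell\Big[c_j-\sum_\lambda w_\lambda I_j(\omega,\lambda,z_j)\Big]
=F_{\rm idle}(z)-\sum_{|\vec\lambda|\ge1}w_{\vec\lambda}F_{\vec\lambda}(z).
\end{equation}
By Eq.~\eqref{eq:layer}, every monomial of $\mathcal R_O$ has degree at least four in each $z_j$. The right-hand side is a combination of functions obeying Eq.~\eqref{eq:major}, with total absolute weight $(6\chi+2)^\ell$. Summing the surviving coefficients at $z_j=1$ gives
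\begin{equation}
|\mathcal R_O|\le\|O\|\,(6\chi+2)^\ell\big(e^{\beta/2}-1-\beta/2\big)^\ell=\epsilon\|O\| .
\end{equation}
Thus $\avg O=e^{-\Theta}(c\langle O\rangle_C-\mathcal R_O)$, where $c=\prod_jc_j(1)\ge1$ does not depend on $O$. Applying this to both $O$ and $I$, we obtain
\begin{equation}\label{eq:two}
\big|\avg O-\langle O\rangle_C\avg I\big|\le2\epsilon\|O\|e^{-\Theta},\qquad \avg I\ge(1-\epsilon)e^{-\Theta}.
\end{equation}
Dividing proves Eq.~\eqref{eq:main}. If the rates are random and independent of the encoding, both inequalities can be averaged over them. This replaces $e^{-\Theta}$ by its mean and leaves Eq.~\eqref{eq:main} intact.

\subsection{Sampling cost and circuit case}

Let $\Lambda=\sum|w_{\vec\lambda}|=(6\chi+2)^\ell-1$. In each shot, draw $\vec\lambda$ with probability $|w_{\vec\lambda}|/\Lambda$ and draw a twirl. If no excitation is lost, record $\Lambda\operatorname{sgn}w_{\vec\lambda}$ both alone and multiplied by the measured value of $O$. Otherwise record zeros. The means of the two records are $\avg I$ and $\avg O$.

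Equation~\eqref{eq:major} with $O=I$ bounds the survival probability by $e^{-\Theta+\ell\beta/2}$. The second moments are therefore at most $\Lambda^2e^{-\Theta+\ell\beta/2}$ and $\|O\|^2$ times this. For $\epsilon\le1/2$ we have $\avg I\ge e^{-\Theta}/2$ and $|\avg O/\avg I|\le3\|O\|$. Chebyshev's inequality then gives Eq.~\eqref{eq:shots} for $\eta\le1$ and any fixed confidence level.

A circuit of gates $e^{-i\theta P_\alpha}$ separated by amplitude damping channels is the special case in which the $u_\alpha$ and the rates are switched on alternately. The rates enter the bound only through the $b_p$. Equation~\eqref{eq:main} therefore holds for such circuits, with $T$ equal to the total damping time.

\section{Lower Bound}\label{app:lower}

Let $\ell=\lfloor W/2\rfloor$ and $J_*=\tr(O[[P,Q],\rho])\ne0$. Suppose, contrary to Eq.~\eqref{eq:lower}, that the bias is $o(z^{4\ell})$ for all piecewise constant $u$ and all piecewise constant zero-sum $\delta$. We compare two short pulses applied in opposite orders.

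\subsection{Choice of controls and rates}

Each nonconstant piece of each clock has an affine inverse $t=g(\tau)$, which we call a branch. Choose $\tau_0\in(0,T)$ with three properties:
\begin{enumerate}
\item It is not the value of a clock at an end of one of its pieces.
\item Distinct branches take distinct values at $\tau_0$.
\item None of these values is $0$, a duration $T_\nu$, the time of an instantaneous unitary, or a discontinuity of some $A_{\nu,\alpha}$.
\end{enumerate}
These conditions exclude only finitely many points. Keep the branches of those pieces whose range contains $\tau_0$. For small $\eta>0$, their windows $g([\tau_0,\tau_0+5\eta])$ are disjoint and avoid the times listed in the third condition.

Let $I_1=[\tau_0+\eta,\tau_0+2\eta]$ and $I_2=[\tau_0+3\eta,\tau_0+4\eta]$. In the order $PQ$, set $u_P=x/\eta$ on $I_1$ and $u_Q=y/\eta$ on $I_2$, with all controls zero otherwise. In the order $QP$, interchange the two intervals. The noise-free values do not depend on $\eta$. Since $e^{-iyQ}e^{-ixP}-e^{-ixP}e^{-iyQ}=xy[P,Q]+\cdots$, they satisfy
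\begin{equation}\label{eq:ideal}
\partial_x\partial_y\big(\langle O\rangle_C^{PQ}-\langle O\rangle_C^{QP}\big)\big|_{x=y=0}=2\operatorname{Re}\tr(O[P,Q]\rho)=J_* .
\end{equation}

Fix zero-sum vectors $\theta,\theta'\in\mathbb R^N$. For each order, let $\psi(\tau)$ be a continuous, piecewise linear, zero-sum function that is supported in $[\tau_0,\tau_0+5\eta]$, equals $\theta$ on the interval of $P$, and equals $\theta'$ on the interval of $Q$. We take $\psi$ to interpolate linearly in the three gaps. Set $\phi(g(\tau))=\psi(\tau)$ in every window and $\phi=0$ elsewhere, and choose the rate deviations $\delta=\dot\phi$. For fixed $\eta$ the rates are positive when $z$ is small.

\subsection{The short-pulse limit}

Write $A^\theta=e^{\theta\cdot\hat n/2}Ae^{-\theta\cdot\hat n/2}$. Multiplying the state vector by $e^{z\phi(t)\cdot\hat n/2}$ removes the nonuniform decay from Eq.~\eqref{eq:K} and replaces $H_\nu(t)$ by $H_\nu(t)^{z\phi(t)}$. This transformation is the identity at the start, at the end, and at each instantaneous unitary.

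Let $\eta\to0$. The control $C_\nu$ contributes $\mathcal O(\eta)$ inside the windows. The propagator of experiment $\nu$ thus tends to its value at $x=y=z=0$, with one insertion for each passage $m$ of its clock through $\tau_0$. The insertion is
\begin{equation}
e^{-iyB_m^{z\theta'}}e^{-ixA_m^{z\theta}}\qquad\text{or}\qquad e^{-ixA_m^{z\theta}}e^{-iyB_m^{z\theta'}},
\end{equation}
where $A_m=|g'|A_{\nu,P}(g(\tau_0))$ and $B_m=|g'|A_{\nu,Q}(g(\tau_0))$. Changing from the order $PQ$ to $QP$ interchanges the two factors at every passage and changes nothing else.

The propagators are entire in $(x,y,z)$ and converge locally uniformly, so all their derivatives converge. For every $\eta$, the outcome probabilities at $x=y=z=0$ equal $\mathbf p_*$. By the chain rule, all derivatives of $\Phi(\mathbf p)$ at the origin converge as well.

In the limit, $\mathbf p^{PQ}$ and $\mathbf p^{QP}$ coincide when $x=0$ or $y=0$, and both equal $\mathbf p_*$ when $x=y=0$, for all $z$. The terms containing second derivatives of $\Phi$ therefore cancel in
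\begin{equation}
J(z)\equiv\partial_x\partial_y\big[\Phi(\mathbf p^{PQ})-\Phi(\mathbf p^{QP})\big]_{x=y=0}
=\nabla\Phi(\mathbf p_*)\cdot\partial_x\partial_y(\mathbf p^{PQ}-\mathbf p^{QP})\big|_{x=y=0}.
\end{equation}
Terms in which the two pulses come from different passages, or from different copies of the propagator, are also the same in both orders. What remains is
\begin{equation}\label{eq:J}
J(z)=\sum_m\operatorname{Re}\tr\big(M_m[A_m^{z\theta},B_m^{z\theta'}]\big),
\end{equation}
where $m$ runs over the passages of all experiments, and the matrices $M_m$ do not depend on $z,\theta,\theta'$.

For fixed $\eta$ and small $x,y$, our supposition says that $\Phi(\mathbf p)-\langle O\rangle_C$ and its first $4\ell$ derivatives in $z$ vanish at $z=0$. Differentiating in $x$ and $y$, letting $\eta\to0$ and using Eq.~\eqref{eq:ideal}, we conclude that
\begin{equation}\label{eq:moments}
J(0)=J_*,\qquad J^{(i)}(0)=0\quad(1\le i\le4\ell).
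\end{equation}

\subsection{Degree argument}

Decompose $A_m=\sum_rA_{m,r}$, where $A_{m,r}$ changes the occupation numbers by $r\in\{-1,0,1\}^N$, and likewise for $B_m$. Number conservation gives $\sum_ar_a=0$, and the body count allows at most $W$ nonzero entries. Hence $|r|^2/2\in\{0,1,\dots,\ell\}$. Since $A_{m,r}^\theta=e^{\theta\cdot r/2}A_{m,r}$, Eq.~\eqref{eq:J} becomes
\begin{equation}
J(z)=\sum_{r,r'}c_{r,r'}\,e^{z(\theta\cdot r+\theta'\cdot r')/2},\qquad
c_{r,r'}=\sum_m\operatorname{Re}\tr\big(M_m[A_{m,r},B_{m,r'}]\big).
\end{equation}
Diagonal operators commute, so $c_{0,0}=0$.

By Eq.~\eqref{eq:moments}, $\sum c_{r,r'}(\theta\cdot r+\theta'\cdot r')^i=0$ for $1\le i\le4\ell$. This holds for all $\theta,\theta'\in\mathbb R^N$, because adding a constant vector to either changes nothing. The $i$th powers of linear forms span the homogeneous polynomials of degree $i$. Therefore
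\begin{equation}\label{eq:poly}
\sum_{r,r'}c_{r,r'}\,q(r,r')=J_*\,q(0,0)
\end{equation}
for every polynomial $q$ of degree at most $4\ell$. Choose
\begin{equation}
q(r,r')=\prod_{i=1}^{2\ell}\Big(1-\frac{|r|^2+|r'|^2}{2i}\Big).
\end{equation}
This polynomial has degree $4\ell$, equals $1$ at the origin, and vanishes at every other allowed pair $(r,r')$. Equation~\eqref{eq:poly} gives $J_*=c_{0,0}=0$, a contradiction. This proves Eq.~\eqref{eq:lower}.

\subsection{Dual-rail case}

Suppose that $A_m$ and $B_m$ act on a common pair of qubits $a,b$, which may depend on $m$, and that the bias is $o(z^2)$. The same reasoning gives Eq.~\eqref{eq:poly} for polynomials of degree at most two. Now $r$ and $r'$ belong to $\{0,\pm(e_a-e_b)\}$, where $e_a$ is a unit vector. For $r=r'\ne0$ the two components are proportional to the same hopping operator and commute. Thus $c_{r,r'}\ne0$ only for pairs of the form $(r,0)$, $(0,r)$ or $(r,-r)$ with $|r|^2=2$. The quadratic
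\begin{equation}
q(r,r')=1-\tfrac12\big(|r|^2+|r'|^2+r\cdot r'\big)
\end{equation}
vanishes on all such pairs and equals $1$ at the origin. Again $J_*=0$, a contradiction.

\end{document}
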